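\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}

\title{S-duality and Chaos in a Unitary Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $c$-theorem is usually taken to exclude chaotic renormalization group (RG) flow in unitary two-dimensional field theories. We give a local, Lorentz invariant, unitary sigma model whose flow is chaotic to all orders in perturbation theory. Modulo an exact strong-weak duality, its couplings follow the geodesic flow on two copies of the modular surface. Almost every trajectory has the whole $c=2$ Narain moduli space as its infrared limit set, and passes infinitely often from a coupling $\alpha$ to the dual coupling $1/\alpha$. A dense set of trajectories ends on limit cycles. The $c$-function decreases throughout. A compact, asymptotically free model behaves in the same way in the ultraviolet. We also show that the relaxation rate of the theta-averaged partition function along these flows determines the zero-free half-plane of the Riemann zeta function.
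\end{abstract}

\section{Introduction}

A strong-weak duality identifies theories whose couplings look very different. It therefore folds the space of couplings onto itself, and a flow that is simple before the folding may be complicated after it. Shirish \cite{Sh} proposed that duality and chaotic RG flow are linked: a chaotic flow should carry a coupling $\alpha$ into $1/\alpha$, and the zeros of the Riemann zeta function should enter at finite temperature. The argument there is heuristic, and no beta function is shown to be chaotic.

Whether a field theory can have such a beta function is an old question \cite{WK}. Morozov and Niemi \cite{MN} asked for either an example or a new no-go theorem. Chaotic discrete RG maps are known for frustrated hierarchical lattices \cite{MBK}, complex couplings \cite{Do} and non-unitary quantum operations \cite{OLNU}. Irregular cascades of Seiberg dualities were studied in \cite{FHHW}. For continuous flows, the strongest result we know is that of Bosschaert, Jepsen and Popov \cite{BJP}. They give analytical and numerical evidence for chaos in tensor models with symmetry groups of non-integer rank. Those models are non-unitary, and \cite{BJP} regards this as unavoidable in two, three and four dimensions.

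It is also known that geodesics on a moduli space become chaotic modulo duality. Horne and Moore \cite{HM} used this for couplings evolving in cosmological time. Keurentjes \cite{Ke} described the three outcomes of taking a coupling to infinity by hand at rational, quadratic or generic theta angle. The same arithmetic governs the phases of $\Z_N$ lattice models \cite{Ca}, the Morita cascade of non-local gauge theories \cite{EPR}, and the density of states of Melvin orbifolds \cite{KMM}, where a link between RG flow and the Gauss map is also suggested. We borrow this mechanism. What is new here is a local, unitary, weakly coupled theory whose own beta function generates the geodesic flow, so that the chaos can be proved.

In section 2 we define the model and derive its flow to all loop orders. We then prove that the flow is chaotic, give a compact version, and turn to finite temperature. The field-theoretic statements are perturbative in one small coupling and exact in all the others. We make no claim of a non-perturbative construction.

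\subsection{The \textit{C}-Theorem}

Let $t=\log(\mu_0/\mu)$ increase toward the infrared. Zamolodchikov's theorem \cite{Za} provides a function $c\ge0$ with
\begin{equation}
\frac{dc}{dt}=-\|\dot g\|^2 ,
\end{equation}
where $\dot g$ is the velocity of the couplings in a positive metric. A trajectory cannot return to its starting point, unless $c$ is allowed to be multivalued \cite{MN,CJZ}. By the Cauchy--Schwarz inequality, the length covered in time $T$ obeys
\begin{equation}\label{length}
\int_0^T\|\dot g\|\,dt\le\sqrt{c(0)\,T}.
\end{equation}
So the flow must slow down, and $c$ must be constant on its limit set. But the length can still be infinite, and a level set of $c$ can contain a whole conformal manifold. This is the room that we use. In view of \eqref{length}, we measure Lyapunov exponents and time averages by the distance travelled in moduli space. Limit sets and the sensitivity in Theorem \ref{chaos}(d) do not depend on this choice of clock.

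\section{Strong-weak duality}

In string units, consider the sigma model
\begin{equation}
S=\frac1{4\pi}\int d^2\sigma\,\big(\delta^{mn}\cG_{MN}+i\epsilon^{mn}\cB_{MN}\big)\partial_mY^M\partial_nY^N .
\end{equation}
The target is $\R^2\times T^2$, with coordinates $y^1,y^2$ and $X^i\sim X^i+2\pi$. Put $A=y^1dy^2$ and $e^i=dX^i+f^iA$, and take
\begin{equation}\label{bg}
\cG=dy^ady^a+G_{ij}e^ie^j,\qquad
\cB=\tfrac12b_{ij}\,e^i\wedge e^j+p_i\,A\wedge dX^i,\qquad f^ip_i=0 .
\end{equation}
The couplings $G_{ij},b_{ij},f^i,p_i$ are real constants and $G$ is positive. The fluxes $f,p$ are not quantized, because the base is a plane. The condition $f^ip_i=0$ holds automatically when $\cB$ is closed, which means $p_i=b_{ij}f^j$. We trade $G$ and $b$ for two points $\rho=\rho_1+i\rho_2$ and $\tau=\tau_1+i\tau_2$ of the upper half-plane:
\begin{equation}
G_{ij}dX^idX^j=\frac{\rho_2}{\tau_2}\,|\tau\,dX^1+dX^2|^2,\qquad b_{21}=\rho_1 .
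\end{equation}
Thus $\alpha=1/\rho_2$ is the coupling constant of the torus sigma model and $2\pi\rho_1$ is its theta angle. At zero flux we have two free bosons times the Narain theory at $(\rho,\tau)$.

The duality is easiest to see in the Hamiltonian, following the standard treatment of toroidal backgrounds \cite{MS,GPR}. Let $\Pi_M$ be $2\pi$ times the canonical momenta, and let a prime denote $\partial_\sigma$ on a circle of length $2\pi$. Then
\[
H=\frac1{4\pi}\oint d\sigma\,\big[(\Pi-\cB Y')\,\cG^{-1}(\Pi-\cB Y')+Y'\cG Y'\big].
\]
Write $A_\sigma=A_ay'^a$. The components of $\Pi-\cB Y'$ along $\partial_i$ and along the horizontal vectors $\partial_a-A_af^i\partial_i$ are, respectively,
\[
\Pi_i+p_iA_\sigma-b_{ij}(X'^j+f^jA_\sigma),\qquad
\Pi_a-A_a(f^i\Pi_i+p_iX'^i),
\]
where the second expression uses $f^ip_i=0$. Collect the currents, fluxes and charges into matrices:
\begin{equation}
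J=\begin{pmatrix}X'^1&X'^2\\-\Pi_2&\Pi_1\end{pmatrix},\quad
h=\begin{pmatrix}f^1&f^2\\-p_2&p_1\end{pmatrix},\quad
Q=\oint\frac{J\,d\sigma}{2\pi}=\begin{pmatrix}w^1&w^2\\-n_2&n_1\end{pmatrix}.
\end{equation}
The windings $w^i$ and momenta $n_i$ are integers. With $\langle U,V\rangle=\det(U+V)-\det U-\det V$, the currents obey
\begin{equation}\label{alg}
[\langle U,J(\sigma)\rangle,\langle V,J(\sigma')\rangle]=2\pi i\,\langle U,V\rangle\,\delta'(\sigma-\sigma').
\end{equation}
Choose $g_1,g_2\in SL(2,\R)$ with $g_1\cdot i=\rho$ and $g_2\cdot i=\tau$, and let $\|\cdot\|$ be the Frobenius norm. Multiplying out with upper triangular $g_j$ gives
\begin{equation}
|Q|^2:=wGw+(n-bw)G^{-1}(n-bw)=\|g_1^TQg_2\|^2 .
\end{equation}
The Hamiltonian is therefore the sum of squares
\begin{equation}\label{ham}
H=\frac1{4\pi}\oint d\sigma\Big[\sum_a\big(\Pi_a-A_a\langle h,J\rangle\big)^2+y'^ay'^a+|J+hA_\sigma|^2\Big].
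\end{equation}
All four charges are conserved, so the flow generates no vortex or momentum operators.

From now on $h\ne0$. Since $\det h=f^ip_i=0$, the matrix $h$ has rank one. We use the freedom to multiply each $g_j$ on the right by a rotation to arrange
\begin{equation}\label{frame}
g_1^Thg_2=\sqrt\lambda\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad\lambda=|h|^2 .
\end{equation}
This fixes $(g_1,g_2)$ up to a common sign. Hence $(g_1,g_2,\lambda)$ are coordinates on the space of couplings. In terms of $\hat J=g_1^TJg_2$, both \eqref{alg} and \eqref{ham} are independent of $g_1,g_2$. These matrices enter only through the lattice of charges $\hat Q=g_1^TQg_2$.

For $\gamma_1,\gamma_2\in SL(2,\Z)$, the map $Q\mapsto\gamma_1^TQ\gamma_2$ permutes the integer matrices. It follows that
\begin{equation}
(g_1,g_2,\lambda)\simeq(\gamma_1g_1,\gamma_2g_2,\lambda)
\end{equation}
is an exact duality. It contains $\rho\to-1/\rho$, which at zero theta angle is the strong-weak duality $\alpha\to1/\alpha$. (In string theory it is part of T-duality.) Modulo this group, the space of couplings is
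\[
\cX\times\cX\times\R_+,\qquad\cX=SL(2,\Z)\backslash SL(2,\R).
\]
The further finite identifications, such as mirror symmetry, play no role below.

\subsection{Effective field theory}

Let $a_s=\mathrm{diag}(e^{s/2},e^{-s/2})$. The curve $ga_s\cdot i$ is a unit speed geodesic of the upper half-plane.

\begin{theorem}\label{flow}
The family \eqref{bg} is closed under renormalization. There is a scheme in which, to every loop order, its RG flow is
\begin{equation}\label{rg}
(g_1,g_2,\lambda)\longmapsto(g_1a_s,\;g_2a_s,\;e^{-6s}\lambda),\qquad
\frac{ds}{dt}=\frac\lambda4+O(\lambda^2),
\end{equation}
where $ds/dt$ is a power series in the running $\lambda$ alone.
\end{theorem}

\begin{proof}
In the variables $\hat J$ the Hamiltonian is that of the reference model $g_1=g_2=1$. Its metric is flat, and its three-form is
\[
\cH=d\cB=\sqrt\lambda\;dy^1\wedge dy^2\wedge dX^1 .
\]
The general theory is the direct sum of the sectors of the reference model with the real windings and momenta $\hat Q$.

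Such sectors make sense because the Lagrangian depends on $X^i$ only through derivatives. A real winding is a spatial boundary condition twisted by a shift of $X^i$. A real momentum is obtained by Fourier transforming the same twist in Euclidean time. Counterterms are local and do not depend on these boundary conditions. Hence the counterterms of the reference model renormalize every sector, and we use them for all $g_1,g_2$. This defines the scheme. It manifestly respects the duality.

We now use the standard renormalization theorem for sigma models \cite{Fr,BCZ}. In a covariant background field scheme, the $\ell$-loop beta functions of $\cG$ and $\cB$ are tensors of dimension $2\ell$ built polynomially from the curvature, $\cH$ and their covariant derivatives. At one loop,
\begin{equation}\label{oneloop}
\mu\frac{d\cG_{MN}}{d\mu}=R_{MN}-\tfrac14\cH_{MPQ}\cH_N{}^{PQ}.
\end{equation}
In the reference model $X^2$ is free and decoupled. The remaining background is invariant under translations and $SO(3)$ rotations of $(y^1,y^2,X^1)$. The only invariant symmetric tensor is the metric, and there is no invariant two-form or vector. So $\cH$ and the coordinates are not renormalized, and the running metric is
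\[
k\,\big[dy^ady^a+(dX^1)^2\big]+(dX^2)^2,\qquad k(0)=1 .
\]
The only scalar invariant is $\cH^2/6=\lambda(0)/k^3=:\lambda(t)$. Hence $d\log k/dt$ is a power series in $\lambda(t)$, and \eqref{oneloop} shows that it begins with $\lambda/2$.

Finally, rescale $y^a$ and $X^1$ by $e^s:=\sqrt k$. This restores the reference form, with coupling $e^{-6s}\lambda(0)$. It multiplies $\hat w^1$ by $e^s$ and $\hat n_1$ by $e^{-s}$, and leaves $\hat w^2,\hat n_2$ unchanged. Thus
\[
\hat Q\mapsto a_s\hat Qa_s=(g_1a_s)^TQ\,(g_2a_s),
\]
which is \eqref{rg}.
\end{proof}

At any loop order, and for small enough $\lambda(0)$, we obtain $\dot\lambda=-\frac32\lambda^2+O(\lambda^3)$. Therefore
\begin{equation}\label{clock}
\lambda\sim\frac{2}{3t},\qquad s=\tfrac16\log t+O(1)\longrightarrow\infty .
\end{equation}
Perturbation theory improves toward the infrared. The sigma model $c$-function \cite{Ts} is
\begin{equation}
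c=4-\tfrac32\big(R-\tfrac1{12}\cH^2\big)+\dots=4+\tfrac34\lambda+O(\lambda^2).
\end{equation}
It is single-valued and strictly decreasing.

The endpoints $\theta_j=g_j\cdot\infty\in\R\cup\{\infty\}$ of the two geodesics are RG invariants. By \eqref{frame} they are the slopes of the flux, $h\propto(1,-\theta_1)^T(1,-\theta_2)$.

A simple subfamily gives a check that uses no change of variables. Take
\begin{equation}\label{nil}
\cG=K\,dy^ady^a+r^2(dX^1+\nu A)^2+R^2(dX^2+\theta_2dX^1)^2,\qquad
\cB=\theta_1\,dX^2\wedge dX^1 .
\end{equation}
After rescaling $y$, this is \eqref{bg} with $\lambda=\nu^2r^2/K^2$ and
\begin{equation}\label{vert}
\rho=\theta_1+irR,\qquad\tau=\theta_2+ir/R .
\end{equation}
Locally the target is the Nil geometry times a line, and $\cH=0$. By covariance, only $K$ and $r$ run at any loop order. The Ricci eigenvalues of Nil are $(-\lambda/2,-\lambda/2,\lambda/2)$, so at one loop
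\[
\frac{d\log K}{dt}=-\frac{d\log r^2}{dt}=\frac\lambda2 .
\]
This is the known Ricci flow of Nil \cite{IJ}. It gives $r=r(0)e^{-s}$ with $\dot s=\lambda/4$, in agreement with \eqref{rg}.

\subsection{Chaotic flow}

Let $\Phi_s(g_1,g_2)=(g_1a_s,g_2a_s)$ be the flow on $\cX\times\cX$, equipped with its Haar probability measure. As an observable we use
\[
\Delta=\min_{Q\neq0}\tfrac12|Q|^2 ,
\]
the lowest dimension of a charged operator in the Narain theory at the running moduli. It is continuous and duality invariant.

\begin{theorem}\label{chaos}
The flow \eqref{rg} has the following properties.
\begin{enumerate}
\item[(a)] $\Phi_s$ is mixing, its Lyapunov exponents are $1,1,0,0,-1,-1$, and its periodic orbits are dense.
\item[(b)] For almost every $(\theta_1,\theta_2)$, every trajectory with these slopes is equidistributed in $\cX\times\cX$. Its infrared limit set is the whole Narain moduli space.
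\item[(c)] If $\theta_1,\theta_2$ are irrational and lie in the same real quadratic field, the trajectory approaches a limit cycle. If one of them is rational or infinite, then $\Delta\to0$.
\item[(d)] Arbitrarily close to any theory there is another, with the same $\lambda$, such that $\limsup_{t\to\infty}|\Delta(t)-\Delta'(t)|\ge\frac14$.
\item[(e)] Fix a trajectory as in (b), and let $0<\alpha<1$ and $\varepsilon>0$. At arbitrarily late times there is a stretch of the trajectory that, in one fixed duality frame, starts within $\varepsilon$ of $\rho=\tau=i/\alpha$ and ends within $\varepsilon$ of the dual point $\rho=\tau=i\alpha$.
\item[(f)] If only the shifts $\rho\to\rho+1$ and $\tau\to\tau+1$ are identified, every trajectory of $(\rho,\tau)$ leaves every compact set for good.
\end{enumerate}
\end{theorem}

\begin{proof}
We use two classical facts \cite{EW}. First, $g\mapsto ga_s$ is mixing on $\cX$. Second, if $g\cdot\infty$ and $g\cdot0$ are conjugate quadratic irrationals, the orbit of $g$ in $\cX$ is periodic, with period $2\log\eta$ for a unit $\eta>1$ of the quadratic field. The positive units of one field form a cyclic group, so these periods are commensurable.

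Let $n_+(\delta)$ and $n_-(\delta)$ be the upper and lower unipotent matrices with off-diagonal entry $\delta$. Then
\begin{equation}\label{stable}
g\,n_\pm(\delta)\,a_s=g\,a_s\,n_\pm(e^{\mp s}\delta).
\end{equation}

(a) A product of mixing flows is mixing. The exponents follow from \eqref{stable}, together with the neutral direction $a_u$ in each factor. If both geodesics have conjugate endpoints in $\mathbb Q(\sqrt5)$, their periods are commensurable and the orbit of $\Phi_s$ is periodic. The conjugate pairs $(x,\bar x)$ of this field are dense in $\R^2$, so these orbits are dense.

(b) By Birkhoff's theorem, almost every point is equidistributed with respect to continuous test functions of compact support. Two points with the same slopes are related by $g_j'=\pm g_ja_{u_j}n_+(\delta_j)$. Multiplication by $(a_{u_1},a_{u_2})$ commutes with $\Phi_s$ and preserves the measure. The factors $n_+(\delta_j)$ tend to the identity by \eqref{stable}. So equidistribution depends only on $(\theta_1,\theta_2)$. The map $(g_1,g_2)\mapsto(\theta_1,\theta_2)$ is a smooth fibration, and Fubini's theorem shows that it holds for almost every pair. An equidistributed orbit enters every open set at arbitrarily late times. Since $\lambda\to0$, the statement about the limit set follows.

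(c) Write $g_j=g_j'\,n_+(\delta_j)$, choosing $\delta_j$ so that $g_j'\cdot0$ is the conjugate of $\theta_j$. The orbit of $(g_1',g_2')$ is periodic, and by \eqref{stable} the given orbit converges to it.

If $\theta_1$ is rational, a duality makes it infinite, and then $\rho_2\propto e^s$. A planar lattice of unit covolume has a nonzero vector of squared length at most $2/\sqrt3$. Applying this to the pure momentum states gives $\Delta\le1/(\sqrt3\rho_2)\to0$. The case of $\theta_2$ follows by transposing $Q$.

(d) Every neighbourhood contains a theory of type (b) and a theory with rational $\theta_1$, both with the given $\lambda$. The first comes arbitrarily close to $\rho=\tau=i$, where $\Delta=\frac12$, at arbitrarily late times. For the second, $\Delta\to0$. By the triangle inequality one of the two has the stated property.

(e) There is a $g$ with $ga_s\cdot i=ie^{-s}/\alpha$. The orbit of $(g,g)$ joins the two stated points in time $2\log(1/\alpha)$. By (b), the trajectory comes arbitrarily close to $(g,g)$ at arbitrarily late times, in a suitable duality frame. Continuity of the flow over this fixed time gives the claim.

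(f) The shifts preserve $\rho_2$. Along a geodesic, $\rho_2$ tends to $0$ or to $\infty$.
\end{proof}

Part (e) is a precise form of the relation between $\alpha$ and $1/\alpha$ proposed in \cite{Sh}. Part (f) shows that, in this model, cause and effect are the reverse of those proposed there. The duality holds independently of the flow, and the recurrence is due to the duality.

\subsection{A compact, asymptotically free model}

The model \eqref{bg} has a non-compact target and, like $\phi^4$ theory, grows strongly coupled in the ultraviolet. Neither feature is needed for chaos. Let $A$ now be the unit monopole connection on $S^2$, and put $e^1=dX^1+A$ and $e^2=dX^2$. On $S^3\times S^1$ take
\begin{equation}\label{compact}
\cG=\frac k4\,d\Omega^2+G_{ij}e^ie^j,\qquad\cB=\tfrac12b_{ij}e^i\wedge e^j ,
\end{equation}
with $G$ and $b$ determined by
\begin{equation}\label{twist}
-\frac1\rho=\theta_1+\frac{i}{R\sqrt k},\qquad-\frac1\tau=\theta_2+\frac{iR}{\sqrt k}.
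\end{equation}
At $\theta_1=\theta_2=0$ this is a round $S^3$ of radius $\sqrt k$ times a circle of radius $R$. The parameter $\theta_2$ twists the product, and $\theta_1$ is a TsT deformation \cite{LM}. The description of such deformations by twisted boundary conditions, used below, goes back to \cite{Fro}.

\begin{theorem}\label{uv}
There is a scheme in which, to every loop order, only $k$ runs in \eqref{compact} and \eqref{twist}, with $\mu\,dk/d\mu=2+O(1/k)$. The conclusions (b)--(e) of Theorem \ref{chaos} hold as $\mu\to\infty$, with $k$ in place of $\lambda$ in (d) and with
\[
s=\tfrac12\log k=\tfrac12\log\log\mu+O(1).
\]
In particular, for almost every $(\theta_1,\theta_2)$ the ultraviolet limit set of the torus moduli is the whole Narain moduli space.
\end{theorem}

\begin{proof}
The Hamiltonian is \eqref{ham} with the base metric $\frac k4d\Omega^2$ and with $h=\mathrm{diag}(1,0)$. Set $m_j=n_-(-\theta_j)$ and $\hat J=m_1^TJm_2$. Since $m_1^Thm_2=h$, this change of variables commutes with the patching $J\to J-h\chi'$ induced by $A\to A+d\chi$. By \eqref{twist},
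\[
\rho=m_1\cdot(iR\sqrt k),\qquad\tau=m_2\cdot(i\sqrt k/R).
\]
So in the hatted variables the Hamiltonian is that of the round $S^3$ times a free boson.

The Hopf momentum $\hat n_1=n_1$ remains an integer. The real number $\hat w^1$, which is defined modulo one, twists the boundary condition on $S^3$ by a Hopf rotation. The free boson has real winding and momentum. As in Theorem \ref{flow}, all these sectors are renormalized by the counterterms of the untwisted model. By $SO(4)$ invariance only $k$ runs, and \eqref{oneloop} gives the leading coefficient.

The pair $(-1/\rho,-1/\tau)$ has the form \eqref{vert}, with $r=k^{-1/2}\to0$ and with $R$ replaced by $1/R$. It therefore follows $\Phi_s$ with slopes $\theta_1,\theta_2$, and the proof of Theorem \ref{chaos} applies. The curvature of the base and the squared norm of the flux are both $O(1/k)$, so they vanish in the limit.
\end{proof}

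\subsection{Finite temperature and the Riemann zeta function}

Put the theory at inverse temperature $2\pi\beta$. At zeroth order of RG-improved perturbation theory, the partition function depends on the moduli only through the Narain sum
\begin{equation}
\Theta(\rho,\tau)=\beta\sum_Qe^{-\pi\beta|Q|^2},
\end{equation}
evaluated at the running couplings. Along a generic trajectory $\Theta$ fluctuates forever. We therefore average the family \eqref{vert} over its two angles:
\begin{equation}
W(r)=\int_0^1\!\!\int_0^1\Theta(\theta_1+irR,\;\theta_2+ir/R)\,d\theta_1d\theta_2 .
\end{equation}
The link between such averages and the zeros of $\zeta$ is due to Zagier \cite{Zag}. It has been applied to the worldsheet modulus in \cite{ACER,BC}. Here the variable $r$ is a running coupling, so the zeros become RG exponents.

Let $N(c,d)=c^2/\beta+\beta d^2$ and $\xi(z)=\pi^{-z/2}\Gamma(z/2)\zeta(z)$, and define
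\begin{equation}
D(u)=\pi^{-u}\Gamma(u)\sum_{(c,d)\ne0}N(c,d)^{-u},\qquad
\varphi(u)=\frac{\xi(2-2u)}{\xi(2u)} .
\end{equation}
We need the following facts on Eisenstein series \cite{Iw}. The function $D$ is meromorphic, with simple poles only at $u=0,1$ and residue $1$ at $u=1$. It decays exponentially in vertical strips. Away from its poles it is real analytic in $\beta$, and for non-real $u$,
\begin{equation}\label{cs}
D(u)=2\xi(2u)\beta^u+2\xi(2-2u)\beta^{1-u}+o(1)\qquad(\beta\to\infty).
\end{equation}
Also, let $E(\tau,u)=\sum_v\tau_2^u|v^1\tau+v^2|^{-2u}$, summed over primitive $v\in\Z^2$ up to sign. Its average over $\tau_1$ is $\tau_2^u+\varphi(u)\tau_2^{1-u}$.

The product $D\varphi$ has a double pole at $u=1$, with leading coefficient $3/\pi$. The residue of $D(u)\varphi(u)r^{2-2u}$ there is thus $\frac6\pi\log\frac1r+C(\beta)$, with $C(\beta)$ independent of $r$. Define the remainder $\mathcal E$ by
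\begin{equation}
W(r)=\frac6\pi\log\frac1r+C(\beta)+rR\sum_{c,d}e^{-\pi R^2N(c,d)}+\mathcal E(r).
\end{equation}

\begin{theorem}\label{zeta}
Let $\frac12\le\omega<1$. For every $\beta>0$ outside a countable set, the following are equivalent:
\begin{enumerate}
\item[(i)] $\zeta(z)\neq0$ for $\operatorname{Re}z>\omega$;
\item[(ii)] $\mathcal E(r)=O(r^{2-\omega-\varepsilon})$ as $r\to0$, for every $\varepsilon>0$.
\end{enumerate}
In particular, the Riemann hypothesis is equivalent to $\mathcal E=O(t^{-1/4+\varepsilon})$ along the infrared flow of \eqref{nil}. It is also equivalent to $\mathcal E=O((\log\mu)^{-3/4+\varepsilon})$ along the ultraviolet flow of \eqref{compact}.
\end{theorem}

\begin{proof}
Poisson resummation of the momenta, as in \cite{DKL}, gives
\[
\Theta=\rho_2\sum_{m,w\in\Z^2}\exp\big[-\pi(mGm/\beta+\beta\,wGw)+2\pi i\,m\cdot bw\big].
\]
The average over $\rho_1$ keeps only the terms with $m^1w^2=m^2w^1$. Each nonzero such pair can be written uniquely as $(cv,dv)$, with $v$ primitive up to sign and $(c,d)\neq0$. Its exponent is $-\pi\rho_2N(c,d)|v^1\tau+v^2|^2/\tau_2$. Using $e^{-x}=\frac1{2\pi i}\int\Gamma(u)x^{-u}du$ on the line $\operatorname{Re}u=2$, where all sums converge absolutely, we find
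\[
\int_0^1\Theta\,d\rho_1=\rho_2+\frac1{2\pi i}\int_{(2)}\rho_2^{1-u}D(u)E(\tau,u)\,du .
\]
Now average over $\tau_1$, and use $\rho_2/\tau_2=R^2$ and $\rho_2\tau_2=r^2$. The result is
\begin{equation}\label{mellin}
W(r)=rR\sum_{c,d}e^{-\pi R^2N(c,d)}+F(r),\qquad
F(r)=\frac1{2\pi i}\int_{(2)}D(u)\varphi(u)\,r^{2-2u}\,du .
\end{equation}

Assume (i). The Borel--Carath\'eodory argument of \cite[\S14.2]{Ti} bounds $1/\zeta(z)$ polynomially in $\operatorname{Re}z\ge\omega+\varepsilon$. With Stirling's formula, $\varphi$ is then polynomially bounded for $(\omega+\varepsilon)/2\le\operatorname{Re}u\le2$ and large $|\operatorname{Im}u|$. We may move the contour to $\operatorname{Re}u=(\omega+\varepsilon)/2$. At $u=\frac12$ the poles of the two factors $\xi$ cancel, so the only pole crossed is $u=1$. This gives (ii).

Assume (ii). Moving the contour to the right shows that $F$ decays faster than any power as $r\to\infty$. Mellin inversion gives, for $\operatorname{Re}u>1$,
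\[
D(u)\varphi(u)=2\int_0^\infty F(r)\,r^{2u-3}\,dr .
\]
By (ii), the right side continues holomorphically to $\operatorname{Re}u>\omega/2$, except at $u=1$. Let $z$ be a zero of $\zeta$ with $\omega<\operatorname{Re}z<1$. Then $\xi(2-z)\neq0$, so $\varphi$ has a pole at $z/2$. This forces $D(z/2)=0$. But by \eqref{cs}, $D(z/2)$ does not vanish identically in $\beta$, so it vanishes only for a discrete set of $\beta$. Excluding the union of these sets over all nontrivial zeros proves (i).

The last two statements follow from $r\asymp t^{-1/6}$ and $r\asymp(\log\mu)^{-1/2}$, respectively.
\end{proof}

A zero $z$ corresponds to the power $r^{2-z}$ in \eqref{mellin}, that is, to an oscillating logarithmic correction to scaling with exponent $(2-z)/6$ in $t$. The zero-free half-plane $\operatorname{Re}z>7/8$ announced in \cite{OA} would give $\mathcal E=O(r^{9/8-\varepsilon})$.

\section{Conclusion and Discussions}

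We have shown that unitarity, locality and a strictly decreasing $c$-function are compatible with chaotic RG flow. The example asked for in \cite{MN} can be found at weak coupling, to all loop orders, with real couplings and four bosonic fields. The central charge tends to a limit, but the operator dimensions generically do not, and their late-time values depend sensitively on the bare couplings. Strong-weak duality is what makes the flow recurrent, and a generic trajectory connects dual couplings infinitely often.

The results have definite limits. The chaos is slow: nearby trajectories separate as $t^{1/6}$ in the first model and as $(\log\mu)^{1/2}$ in the second. The Lyapunov exponent is positive per unit distance in moduli space and zero per unit $\log\mu$. The limiting conformal theories contain two non-compact bosons, even when the target is compact at every finite scale. Theorem \ref{zeta} concerns the leading term of the partition function, and it is an equivalence, not evidence for the Riemann hypothesis. We do not know whether a chaotic limit set can consist of compact conformal theories, or whether the electric-magnetic duality of a four-dimensional gauge theory can play the same role.

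\end{document}
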